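\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}

\title{How large is the metric polytope?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M_n$ be the polytope of metrics on $n$ points with diameter at most $2$. Kozma, Meyerovitch, Peled and Samotij showed that $\log\vol(\M_n)$ has order $n^{3/2}$. We prove that
\[
\log\vol(\M_n)=\kappa n^{3/2}+O(n\log^Cn),
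\]
where $\kappa$ is given by the unique solution of a pair of integral equations. For a uniform sample from $\M_n$, we find the scaling limit of the density of one distance, and we show that the minimum distance is $1-(1+o(1))\sqrt{3\log n/(2n)}$, with Gumbel fluctuations. We also prove that the volume is log-convex and increasing in $n$. The main tool is a transportation argument, which exploits a convexity that appears once the long distances are integrated out.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and let $E_n$ be the set of pairs in $[n]$. The \emph{metric polytope} is
\[
\M_n:=\{d\in[0,2]^{E_n}: d_{ij}\le d_{ik}+d_{kj}\text{ for all distinct }i,j,k\}.
\]
Up to a null set, it consists of the metrics on $[n]$ of diameter at most $2$. It contains the cube $[1,2]^{E_n}$, and Kozma, Meyerovitch, Peled and Samotij~\cite{KMPS} proved that it is not much larger:
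\begin{equation}\label{eq:old}
(1/6-o(1))\,n^{3/2}\le\log\vol(\M_n)\le Cn^{3/2}.
\end{equation}
They also showed that the minimum distance in a uniform sample $d$ typically lies between $1-n^{-1/30}$ and $1-c/\sqrt n$. They asked whether the volume increases with $n$, whether $\P(d_{12}<1)$ has order $n^{-1/2}$, whether the density of $d_{12}$ has a scaling limit near $1$, and what the order of $1-\min d_{ij}$ is. We determine the constant in~\eqref{eq:old} and answer these four questions.

The first question is settled by an exact identity. We set $\vol(\M_1):=1$.

\begin{prop}\label{prop:mono}
The sequence $n\mapsto\log\vol(\M_n)$ is convex. In particular, $\vol(\M_{n+1})\ge2\vol(\M_n)$ for all $n\ge1$.
\end{prop}

The asymptotic answers involve measurable functions $f\colon\R\to(0,1]$ and $g\colon[0,\infty)\to(0,1]$ that solve
\begin{equation}\label{eq:system}
f(x)=\exp\Big(-2\iint_{0\le s<x+y}f(y)g(s)\,dy\,ds\Big),\quad
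g(s)=\exp\Big(-\iint_{x+y>s}f(x)f(y)\,dx\,dy\Big).
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:vol}
The system~\eqref{eq:system} has exactly one solution. Let $\kappa:=\frac12\int_\R f\log(1/f)$. Then
\[
\log\vol(\M_n)=\kappa n^{3/2}+O(n\log^Cn)
\]
for an absolute constant $C$. Moreover, $\kappa\ge\sqrt{2/27}>0.272$.
\end{thm}

Thus the constant $1/6$ in~\eqref{eq:old} is not sharp. A rough numerical solution of~\eqref{eq:system} suggests that $\kappa\approx0.31$; this value is not certified and is not used below. The functions $f$ and $g$ describe the two ends of the distribution of a distance.

\begin{thm}\label{thm:density}
Let $d$ be uniform in $\M_n$ and let $\rho_n$ be the density of $d_{12}$. Uniformly for $1-\log n/\sqrt n\le t\le2$,
\[
\rho_n(t)=\big(1+O(n^{-1/10})\big)\,f\big(\sqrt n(1-t)\big)\,g\big(\sqrt n(2-t)\big).
\]
Furthermore, $\sqrt n\,\P(d_{12}<1)\to\int_0^\infty f$.
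\end{thm}

We shall see that $\log(1/f(x))-x^2$ tends to a constant $\sigma^2>0$ as $x\to\infty$. This Gaussian tail governs the minimum distance.

\begin{thm}\label{thm:min}
Let $d$ be uniform in $\M_n$. For every $\theta\in\R$,
\[
\P\bigg(\min_{i,j}d_{ij}\ge1-\sqrt{\frac{\frac32\log n-\frac12\log\log n+\theta}{n}}\,\bigg)\longrightarrow\exp\Big(-\frac{e^{-\sigma^2-\theta}}{2\sqrt6}\Big).
\]
\end{thm}

\subsection*{Reader's guide}
Section~\ref{sec:eq} treats the system~\eqref{eq:system}, and Section~\ref{sec:short} rewrites the volume as a partition function. The central estimate is Theorem~\ref{thm:stab}. Proposition~\ref{prop:mono} and the volume formula are proved in Section~\ref{sec:vol}. Theorems~\ref{thm:density} and~\ref{thm:min}, and the uniqueness of $(f,g)$, are proved in Section~\ref{sec:dist}. The only result of~\cite{KMPS} that we use is the bound $\P(d_{12}<1)\le C/\sqrt n$.

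\subsection*{Related work}
Metrics with integer distances were counted by Mubayi and Terry~\cite{MT} and by Balogh and Wagner~\cite{BW}. Avis, Devroye and Deza~\cite{ADD} studied the volume of a different polytope of the same name, in which perimeters of triangles are bounded.

The problem resembles that of estimating the probability that $G(n,c/\sqrt n)$ is triangle-free. Kwan and Pham~\cite{KP} and Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS} recently expressed the first-order asymptotics of the logarithms of such probabilities, in great generality, through variational problems. The system~\eqref{eq:system} is a continuum analogue of the belief propagation equations in~\cite{JPPS}. Their theorems may well apply to a discretisation of $\M_n$, but one would still have to optimise over inhomogeneous profiles, and for triangle-free graphs the optimiser can be inhomogeneous~\cite{KP}. We do not use these results. Our argument rests on displacement convexity~\cite{McC} along the Knothe map~\cite{Kno}, which yields homogeneity and polynomial error terms together. The principle that log-concavity justifies a mean-field approximation was developed by Lacker, Mukherjee and Yeung~\cite{LMY}; see~\cite{Aug} for another use of transportation in this context. Our energy is piecewise linear, so the strict convexity that we need has to be recovered by averaging.

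\subsection{Proof outline}

\subsubsection*{Step I (integration)}
Put $x_e=\sqrt n(1-d_e)$. Given the distances close to $1$, the other distances are independent and uniform on intervals. Integrating them out leaves, approximately, the weight $e^{-U}$, where
\[
U(x)=n^{-1/2}\sum_{ij}\max\{0,\max_k(x_{ik}+x_{kj})\}.
\]
This function is convex.

\subsubsection*{Step II (transportation)}
Let $Q$ be the product measure with marginals proportional to $f$. The equations~\eqref{eq:system} say that, under $Q$, the gradient of $U$ nearly balances the gradient of entropy. By convexity, $Q$ nearly maximises entropy minus energy. The kinks of $U$ force every near-maximiser to be close to $Q$ in relative entropy.

\subsubsection*{Step III (duplication)}
Step II controls only events of probability $e^{-n\log^Cn}$ or less under $Q$. To control the distances from a single point, we clone that point $n^{3/4}$ times, in the spirit of Zykov symmetrisation. This determines the conditional law of each distance given all the others.

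\section{The limiting equations}\label{sec:eq}

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. For a solution of~\eqref{eq:system}, write $f=e^{-u}$, $g=e^{-v}$ and $F(t):=\int_t^\infty f$. Then
\begin{equation}\label{eq:uv}
\begin{gathered}
u(x)=2\int_0^\infty g(s)F(s-x)\,ds,\qquad u'(x)=2\int_0^\infty g(s)f(s-x)\,ds,\\
v(s)=\int_\R f(y)F(s-y)\,dy=\int_s^\infty f*f.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:sol}
The system~\eqref{eq:system} has a solution. Every solution has the following properties.
\begin{enumerate}
\item[(i)] There are independent random variables $X$ and $S\ge0$ with $\P(X>x)=f(x)$ and $\P(S\le s)=g(s)$. Moreover, $g(0)=1/2$ and $\E X=\E S$.
\item[(ii)] $u(0)\le2$, and $f(x)+u(-x)+u'(-x)+v(x)\le Ce^{-cx^2}$ for $x\ge0$.
\item[(iii)] $0\le u''\le2$, and $u(x)=x^2+\sigma^2+o(1)$ as $x\to\infty$, where $\sigma^2:=\E(X-S)^2$.
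\end{enumerate}
\end{lem}

\begin{proof}
For $1\le L\le\infty$, consider the variant of~\eqref{eq:system} in which $f=0$ on $(L,\infty)$ and the first equation is imposed only for $x\le L$. If $L<\infty$, the integrals involve only $f|_{[-L,L]}$ and $g|_{[0,2L]}$. The right-hand sides then map pairs of continuous $[0,1]$-valued functions continuously into an equi-Lipschitz family, so Schauder's theorem provides a solution.

Take any solution for any $L\le\infty$. By~\eqref{eq:uv}, $g$ is nondecreasing with limit $1$ at $\infty$, and $f$ is nonincreasing with limits $1$ and $0$ at $\mp\infty$. Hence $u$ is convex. Consider the measure
\[
d\nu=f(x)f(y)g(x+y)\1_{\{x+y>0\}}\,dx\,dy.
\]
Under $\nu$, the variable $x$ has density $\frac12fu'=-\frac12f'$ on $(-\infty,L)$, and $x+y$ has density $g\cdot(f*f)=g'$ on $(0,\infty)$. Comparing total masses gives $\frac12(1-f(L))=1-g(0)$. Thus $g\ge1/2$, and $g(0)=1/2$ if $L=\infty$. It follows that $F(-x)\le u'(x)\le2F(-x)$.

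By convexity, $f(y+t)\le f(y)e^{-F(0)t}$ for $y,t\ge0$. So $F(t)\le F(0)e^{-F(0)t}$, and $u(0)\le2\int_0^\infty F\le2$. Therefore $u'(x)\ge F(-x)\ge e^{-2}x$ for $x\ge0$, which gives $f(x)\le e^{-cx^2}$. The other bounds in (ii) now follow from~\eqref{eq:uv}. All these bounds are uniform in $L$, as are $u'(x)\le C(1+|x|)$ and $|v'|\le C$. Letting $L\to\infty$ along a subsequence, the Arzel\`a--Ascoli theorem and dominated convergence give a solution of~\eqref{eq:system}.

Now let $L=\infty$. Then $\E X=2\int x\,d\nu=\int(x+y)\,d\nu=\E S$. Finally, $F(t)=\E(X-t)_+$, so~\eqref{eq:uv} gives $u(x)=\E(x+X-S)_+^2$. This implies (iii).
\end{proof}

From now on we fix an arbitrary solution. Theorem~\ref{thm:density} will be proved for this solution, and uniqueness will follow.

\section{Short distances and their energy}\label{sec:short}

Let $n$ be large and put
\[
\eps:=n^{-1/2},\qquad \ell:=\log^6n,\qquad \tau:=\eps\ell.
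\]
We write $\tO(a)$ for $O(a\log^Cn)$. A quantity is \emph{negligible} if it is $O(\exp(-c\log^4n))$. An event holds \emph{with overwhelming probability} if its complement has negligible probability. We use Pr\'ekopa's theorem that marginals of log-concave densities are log-concave. We also use Freedman's inequality~\cite{Fr}: if a martingale has increments bounded by $b$ and total conditional variance at most $V$, then it deviates by $\eta$ with probability at most $2\exp(-\eta^2/(2V+2b\eta))$.

\subsection{Truncation}
For $n/2\le r\le2n$, let $\K_r:=\M_r\cap[1-\tau,2]^{E_r}$ and $V_r:=\vol(\K_r)$.

\begin{lem}\label{lem:trunc}
The quantity $1-V_r/\vol(\M_r)$ is negligible.
\end{lem}

\begin{proof}
Let $d$ be uniform in $\M_r$. The function $G(t):=\P(d_{12}<t)$ is log-concave, and $G(1)\le C\eps$ by \cite[Proposition~4.5]{KMPS}. Put $t:=\eps\log^2n$ and $p:=G(1+t)$. Since $\vol(\M_r)\ge1$, subadditivity shows that the differential entropy of $d_{12}$ is nonnegative. Hence
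\[
0\le p\log\frac{1+t}{p}+(1-p)\log\frac{1-t}{1-p}\le p\log\frac{2e}{p}-(1-p)t,
\]
which forces $p\ge\eps\log n$. So $G(1)\le G(1+t)/e$, and log-concavity gives $G(1-\tau)\le e^{-\tau/t}=e^{-\log^4n}$. A union bound completes the proof.
\end{proof}

\subsection{Integrating out the long distances}
We use the coordinates $x_e:=(1-d_e)/\eps$, which lie in $I:=[-1/\eps,\ell]$. Let $\lambda$ be the product measure $\prod_e\eps\,dx_e$. Call a pair $e$ \emph{short} if $x_e>-\ell$, that is, if $d_e<1+\tau$. A function or event is \emph{flat} if it depends only on $(\max\{x_e,-\ell\})_e$. The \emph{star} of a point is the set of pairs containing it. Define
\[
B_{ij}(x):=\max\Big\{0,\max_{l\ne i,j}(x_{il}+x_{lj})\Big\}\in[0,2\ell],\qquad U(x):=\eps\sum_eB_e(x).
\]
Let $B_{ij}^k$ be defined like $B_{ij}$, with $l=k$ omitted. A sum $x_{il}+x_{lj}$ can be positive only if both pairs are short, so all these functions are flat.

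The constraints defining $\K_r$ read $d_e\le2-\eps B_e$, and they are void for short $e$. Thus, given the short pairs and their lengths, the other distances are independent and uniform on $[1+\tau,2-\eps B_e]$. Consequently
\[
V_r=\int_{I^{E_r}}w\,d\lambda,\qquad w:=\prod_{e\text{ not short}}\Big(1-\frac{\eps B_e}{1-\tau}\Big).
\]
The probability measure $\mu_r:=w\lambda/V_r$ agrees with the uniform measure on $\K_r$ on all flat events. If $N(x)$ is the number of short pairs, then
\begin{equation}\label{eq:wU}
|\log w+U|\le2\tau N+Cn^2\tau^2.
\end{equation}

We record one further observation.
\begin{equation}\label{eq:free}
\begin{gathered}
\text{A triangle with sides in $[1-\tau,2]$, one of which lies in $[1+\tau,2-2\tau]$,}\\
\text{satisfies all three triangle inequalities.}
\end{gathered}
\end{equation}
Hence in $\K_r$ each pair is short with conditional probability at most $3\tau$, given all the other distances. So the graph of short pairs is stochastically dominated by $G(r,3\tau)$. For $r\le n$, with overwhelming $\mu_r$-probability,
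\begin{equation}\label{eq:deg}
\text{this graph has degrees at most $6\tau n$ and codegrees at most $20\ell^2$.}
\end{equation}

\subsection{The product measure}
Let $q:=f/z$ on $I$, where $z:=\int_If$. Up to a negligible error, $z=1/\eps+\E X$, so $q=(1+O(\eps))\eps f$. Let $Q:=q^{\otimes E_n}$. Under $Q$, each pair is short with probability at most $3\tau$. For a probability measure $P$ on $I^{E_n}$, put
\[
H(P):=-\int\log\frac{dP}{d\lambda}\,dP,\qquad\Phi(P):=H(P)-\E_PU.
\]
We use the same notation $H$ in one dimension, and $D(\cdot\|\cdot)$ denotes relative entropy.

\begin{lem}\label{lem:poisson}
Let $e_1,\dots,e_h$ be distinct pairs, $h\le6$, and let $s_1,\dots,s_h\ge0$. Then
\[
Q(B_{e_a}\le s_a\text{ for all }a)=\prod_ag(s_a)+\tO(\eps).
\]
The same holds for the variables $B_{e_a}^k$, if $k$ lies in none of the pairs.
\end{lem}

\begin{proof}
Let $W$ be the union of the pairs. With probability $1-\tO(\eps)$, no pair inside $W$ is short, so that only points $l\notin W$ contribute to the maxima. For $l\notin W$ and $e_a=ij$, the event $\{x_{il}+x_{lj}>s_a\}$ has probability $v(s_a)/n+\tO(\eps^3)$. Two such events with the same $l$ require three short pairs, which has probability $\tO(\eps^3)$. Different points $l$ are independent. So the probability that none of the events occurs is $\exp(-\sum_av(s_a))+\tO(\eps)$.
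\end{proof}

In particular, $\E_QB_e=\E S+\tO(\eps)$. Also $H(q)=\log(\eps z)+\int qu=\eps(\E X+2\kappa)+O(\eps^2)$. Since $\E X=\E S$,
\begin{equation}\label{eq:PhiQ}
\Phi(Q)=\kappa n^{3/2}+\tO(n).
\end{equation}

\begin{lem}\label{lem:grad}
$\sum_e\E_Q\big[(\partial_eU(x)-u'(x_e))^2\,;\,x_e>-\ell\big]=\tO(n)$.
\end{lem}

\begin{proof}
Let $e=ik$ and fix $x_e=t\in(-\ell,\ell]$. Almost surely,
\[
\partial_eU=\eps\sum_{j\ne i,k}\1\{t+x_{kj}>B_{ij}^k\}+\eps\sum_{j\ne i,k}\1\{t+x_{ij}>B_{kj}^i\}.
\]
Consider the first term, and condition on the coordinates outside the star of $k$. The indicators become independent, with means $\eps F(B_{ij}^k-t)+\tO(\eps^2)$. The conditional variance of the term is therefore $\tO(\eps)$. Its conditional mean is
\[
\int_0^\infty\widehat G(s)f(s-t)\,ds+\tO(\eps),\qquad\widehat G(s):=\tfrac1n\#\{j:B_{ij}^k\le s\}.
\]
Lemma~\ref{lem:poisson} with $h\le2$ gives $\E(\widehat G(s)-g(s))^2=\tO(\eps)$, and $\int_0^\infty f(s-t)\,ds=O(\ell)$. By~\eqref{eq:uv}, the first term is within $\tO(\sqrt\eps)$ of $u'(t)/2$ in $L^2$. The same holds for the second term. The sum in the lemma is thus at most $n^2\cdot3\tau\cdot\tO(\eps)=\tO(n)$.
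\end{proof}

\section{Near-maximisers of the free energy}\label{sec:stab}

This section is devoted to the following theorem.

\begin{thm}\label{thm:stab}
There is $\Lambda=\log^Cn$ such that every probability measure $P$ on $I^{E_n}$ with a bounded flat density satisfies
\[
\Phi(P)\le\Phi(Q)+\Lambda n-D(P\|Q)/\Lambda.
\]
\end{thm}

Put $\psi(b):=b-1-\log b$, $\phi(b):=\min\{b^2,1\}$ and $J:=[-5\ell,\ell]$. Note that $\sqrt\phi$ is even and subadditive.

\subsection{Transportation in one dimension}

\begin{lem}\label{lem:1d}
Let $p$ be a probability density on $I$ that is bounded away from $0$ and $\infty$ and is constant on $[-1/\eps,-\ell]$. Let $T$ be the increasing map that pushes $q$ to $p$, and put
\[
\xi(t):=T(t)-t,\quad\Delta:=\int_Iq\,\psi(T'),\quad a:=\xi(0),\quad\omega:=\max_{|t|\le2}|\xi(t)-a|.
\]
Then
\begin{enumerate}
\item[(i)] $H(q)-H(p)=\Delta-\int_Iqu'\xi$;
\item[(ii)] $|\xi|\le9\ell$ on $J$, and $\eps\phi(\omega)\le C\Delta$;
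\item[(iii)] $\int_Jq\xi^2=\tO(\Delta+\eps\phi(a))$;
\item[(iv)] $D(p\|q)\le\int_Jq\xi^2+\tO(\Delta)$, up to a negligible error.
\end{enumerate}
\end{lem}

\begin{proof}
The map $T$ is bi-Lipschitz and fixes both ends of $I$. So $H(p)-H(q)=\int q\log T'=\int q\xi'-\Delta$. Integrating by parts, with $q'=-u'q$, gives (i).

We have $\int_Jq<7\tau$. On the other hand $\int_{-8\ell}^\ell p\ge7\tau$, because $p$ is constant below $-\ell$. Hence $T\ge-8\ell$ on $J$, and $|\xi|\le9\ell$ there.

For $t\in J$, let $\Theta_t:=|\int_0^t\psi(T')|$. Since $|b-1|\le C(\psi(b)+\sqrt{\psi(b)})$, the Cauchy--Schwarz inequality gives $|\xi(t)-a|\le C(\Theta_t+\sqrt{|t|\Theta_t})$. Thus $\phi(\xi(t)-a)\le C(1+|t|)\Theta_t$. Moreover $q(t)\le e^2q(s)$ for $s$ between $0$ and $t$, so
\[
q(t)\,\phi(\xi(t)-a)\le C(1+|t|)\Delta.
\]
As $q\ge c\eps$ on $[-2,2]$, this proves (ii). It also proves (iii), because $\xi^2\le C\ell^2(\phi(a)+\phi(\xi-a))$ on $J$.

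By (i),
\[
D(p\|q)=\Delta+\int_Iq\,\big(u\circ T-u-u'\xi\big).
\]
On $J$ the bracket is at most $\xi^2$, as $u''\le2$. At points $t<-5\ell$ with $T(t)\le-\ell$, it is negligible. The remaining points, if there are any, form an interval $(t_0,-5\ell)$ with $T(t_0)=-\ell$, and there the bracket is at most $u(\ell)=O(\ell^2)$. The mean of $T'$ on $[t_0,-\ell]$ is at most $1/2$. So Jensen's inequality gives $\Delta\ge c\eps(-\ell-t_0)$, and the interval has $q$-measure at most $C\Delta$. This proves (iv).
\end{proof}

\subsection{The coupling}
Mix $P$ with a small multiple of the uniform measure and let the multiple tend to $0$. This shows that, in proving Theorem~\ref{thm:stab}, we may assume the density of $P$ to be bounded away from $0$.

Order $E_n$ arbitrarily, sample $x\sim Q$, and define $y$ one coordinate at a time. Let $p_e$ be the conditional density of coordinate $e$ under $P$, given that the earlier coordinates equal those of $y$. Apply Lemma~\ref{lem:1d} to $p_e$ to obtain $T_e,\Delta_e,a_e,\omega_e$, and set $y_e:=T_e(x_e)$. Then $y\sim P$, and $T_e$ is determined by the coordinates of $x$ that precede $e$. By convexity,
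\[
R_e:=B_e(y)-B_e(x)-\nabla B_e(x)\cdot(y-x)\ge0
\]
almost surely. Define
\[
\mathsf D:=\sum_e\E\Delta_e,\qquad\mathsf R:=\eps\sum_e\E R_e,\qquad\mathsf W:=\sum_e\E[(y_e-x_e)^2;\,x_e\in J].
\]
The chain rule and Lemma~\ref{lem:1d}(i) give the identity
\[
\Phi(Q)-\Phi(P)=\mathsf D+\mathsf R+\sum_e\E\big[(\partial_eU(x)-u'(x_e))(y_e-x_e)\big].
\]
If $x_e\le-\ell$, then $\partial_eU=0$ and $u'(x_e)$ is negligible. Lemma~\ref{lem:grad} and the Cauchy--Schwarz inequality therefore yield
\begin{equation}\label{eq:gap}
\Phi(Q)-\Phi(P)\ge\mathsf D+\mathsf R-\tO\big(\sqrt{n\mathsf W}\big)-1.
\end{equation}
The term $\mathsf D$ controls how far each $T_e$ is from a translation. The next lemma controls the translations themselves.

\begin{lem}\label{lem:shift}
$\eps\sum_e\E\phi(a_e)=\tO(\mathsf D+\mathsf R+n)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Lemmas~\ref{lem:1d}(iii) and~\ref{lem:shift} give $\mathsf W=\tO(\mathsf D+\mathsf R+n)$. Then~\eqref{eq:gap} gives $\Phi(Q)-\Phi(P)\ge\frac12(\mathsf D+\mathsf R)-\tO(n)$. Finally, $D(P\|Q)=\sum_e\E D(p_e\|q)=\tO(\mathsf D+\mathsf R+n)$ by Lemma~\ref{lem:1d}(iv).
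\end{proof}

\subsection{Strict convexity on average}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
For distinct $i,j,k$, define
\[
\chi_{ij}^k:=|y_{ik}+y_{jk}|\cdot\1\big\{B_{ij}^k(x)=0,\ |x_{ik}|,|x_{jk}|\le2,\ (x_{ik}+x_{jk})(y_{ik}+y_{jk})<0\big\}.
\]
We claim that $R_{ij}\ge\chi_{ij}^k$. Suppose that the indicator equals $1$. If $x_{ik}+x_{jk}<0$, then $R_{ij}=B_{ij}(y)\ge y_{ik}+y_{jk}$. Otherwise $R_{ij}=B_{ij}(y)-(y_{ik}+y_{jk})\ge-(y_{ik}+y_{jk})$. This proves the claim. The number of $k$ with $|x_{ik}|,|x_{jk}|\le2$ is binomial with bounded mean, so it is at most $\ell$ with overwhelming probability. Hence
\begin{equation}\label{eq:chiR}
\eps\sum_k\sum_{ij}\E\chi_{ij}^k\le\ell\,\mathsf R+1.
\end{equation}

Fix $k$. We abbreviate the index $ik$ to $i$, and order the points $i\ne k$ according to the order of the pairs $ik$. Let $\F_i$ be generated by all coordinates of $x$ outside the star of $k$ together with the $x_j$ for $j<i$. Then $T_i$ is $\F_i$-measurable, while $x_i$ has law $q$ and is independent of $\F_i$. The graph $\Gamma:=\{ij:B_{ij}^k(x)=0\}$ is measurable with respect to every $\F_i$. Put $Y_i:=\1\{|x_i|\le1\}$. We compare the $\chi_{ij}^k$ with the $\phi(a_i)$ in three steps.

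\emph{Crossing the kink.} Let $i<j$, $ij\in\Gamma$ and $Y_i=1$. Set
\[
b:=\min\{1,(|a_i+a_j|-\omega_i-\omega_j)_+\}.
\]
Suppose that $x_i+x_j$ has sign opposite to that of $a_i+a_j$ and has absolute value less than $b/2$. Then $\chi_{ij}^k\ge b/2$. Given $\F_j$, this happens with probability at least $c\eps b$, so $\E[\chi_{ij}^k\mid\F_j]\ge c\eps b^2$. Since $\phi(a_i+a_j)\le3(b^2+\phi(\omega_i)+\phi(\omega_j))$, we obtain
\[
\E\sum_{i<j,\,ij\in\Gamma}Y_i\phi(a_i+a_j)\le\frac C\eps\sum_{ij}\E\chi_{ij}^k+3\,\E\sum_{i<j}Y_i\big(\phi(\omega_i)+\phi(\omega_j)\big).
\]
Now $\E[Y_i\mid\F_i]\le C\eps$, and $\sum_iY_i\le C\sqrt n$ with overwhelming probability. So the last term is at most $C\sqrt n\sum_i\E\phi(\omega_i)+1$. By Lemma~\ref{lem:1d}(ii),
\begin{equation}\label{eq:s1}
\E\sum_{i<j,\,ij\in\Gamma}Y_i\phi(a_i+a_j)\le\frac C\eps\sum_{ij}\E\chi_{ij}^k+Cn\sum_i\E\Delta_i+1.
\end{equation}

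\emph{Removing the indicators.} Let $\pi:=\E Y_i\ge c\eps$. If $\phi_i\in[0,1]$ is $\F_i$-measurable, then $\E[e^{-Y_i\phi_i}\mid\F_i]\le e^{-\pi\phi_i/2}$. By Markov's inequality,
\[
\sum_iY_i\phi_i\ge\frac\pi2\sum_i\phi_i-\ell
\]
with probability at least $1-e^{-\ell}$. Apply this to $\phi_i=\1\{i<j,\,ij\in\Gamma\}\phi(a_i+a)$, simultaneously for all $j$ and all $a\in\frac1n\mathbb Z\cap[-10\ell,10\ell]$. Rounding $a_j$ to this grid and summing over $j$ gives
\begin{equation}\label{eq:s2}
\eps\,\E\sum_{ij\in\Gamma}\phi(a_i+a_j)\le C\,\E\sum_{i<j,\,ij\in\Gamma}Y_i\phi(a_i+a_j)+\tO(n).
\end{equation}

\emph{Using triangles.} For distinct $i,j,l$, we have $2a_i=(a_i+a_j)+(a_i+a_l)-(a_j+a_l)$. Thus
\[
\phi(a_i)\le3\big(\phi(a_i+a_j)+\phi(a_i+a_l)+\phi(a_j+a_l)\big).
\]
Let $t_i$ be the number of triangles of $\Gamma$ containing $i$. Summing over triangles gives $\sum_it_i\phi(a_i)\le9n\sum_{ij\in\Gamma}\phi(a_i+a_j)$. By Lemma~\ref{lem:poisson} and $g(0)=1/2$, the variable $t_i$ has mean $(1+o(1))n^2/16$ and variance $\tO(\eps n^4)$. Hence $\P(t_i<n^2/20)=\tO(\eps)$, and
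\begin{equation}\label{eq:s3}
\sum_i\E\phi(a_i)\le\frac Cn\,\E\sum_{ij\in\Gamma}\phi(a_i+a_j)+\tO(\sqrt n).
\end{equation}

Together, \eqref{eq:s1}--\eqref{eq:s3} show that
\[
\eps\sum_i\E\phi(a_{ik})\le C\eps\sum_{ij}\E\chi_{ij}^k+C\sum_i\E\Delta_{ik}+\tO(1).
\]
Sum over $k$ and use~\eqref{eq:chiR}.
\end{proof}

\section{The volume of the metric polytope}\label{sec:vol}

\subsection{Monotonicity}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
Let $n\ge2$. The polytope $\M_{n+1}$ is cut out by the inequalities $d_e\le2$ and the triangle inequalities, which imply nonnegativity. By symmetry, the faces of the first kind all have the same codimension-one volume $\alpha$, and those of the second kind all have the same volume $\sqrt3\beta$. Decompose $\M_{n+1}$ into cones with apex at the origin. Only faces of the first kind contribute, and their number equals the dimension. Hence $\vol(\M_{n+1})=2\alpha$.

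Let $\Pi$ be the volume of the projection of $\M_{n+1}$ that forgets the coordinate $e=\{n,n+1\}$. Each triangle face involving $e$ projects to a set of volume $\beta$. The coordinate $d_e$ is bounded below by $2(n-1)$ such faces. It is bounded above by $n-1$ such faces and by the face $d_e=2$. So
\[
\Pi=2(n-1)\beta=(n-1)\beta+\alpha,
\]
which gives $\Pi=2\alpha=\vol(\M_{n+1})$.

For $d\in\M_{n-1}$, let $Z(d)$ be the volume of the set of its extensions to $\M_n$. Any two extensions $\zeta,\zeta'\in[0,2]^{n-1}$ can be combined into a point of $\M_{n+1}$ by setting $d_e=\min\{2,\min_k(\zeta_k+\zeta'_k)\}$. Indeed, $\zeta_l\le\zeta_k+d_{kl}\le\zeta_k+\zeta'_k+\zeta'_l$, and symmetrically. Therefore
\begin{equation}\label{eq:exact}
\vol(\M_{n+1})=\Pi=\int_{\M_{n-1}}Z^2,\qquad\text{while}\qquad\vol(\M_n)=\int_{\M_{n-1}}Z.
\end{equation}
The Cauchy--Schwarz inequality gives log-convexity. The second assertion follows since $\vol(\M_2)=2\vol(\M_1)$.
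\end{proof}

For example, \eqref{eq:exact} gives $\vol(\M_4)=\int_0^2(4t-\frac32t^2)^2dt=\frac{136}{15}$, the value computed by Mascioni~\cite{Ma}.

\subsection{Lower bound}
Jensen's inequality, \eqref{eq:wU} and~\eqref{eq:PhiQ} give
\begin{equation}\label{eq:lower}
\log V_n\ge H(Q)+\E_Q\log w\ge\Phi(Q)-\tO(n)=\kappa n^{3/2}-\tO(n).
\end{equation}

To bound $\kappa$, let $P$ be the product measure with marginals proportional to $f_b(x):=\min\{1,e^{-x/b}\}$. Each marginal has entropy $(2b+o(1))\eps$. Bounding a maximum by a sum,
\[
\E_PB_e\le\iint(x+y)_+f_b(x)f_b(y)\,dx\,dy+o(1)=4b^3+o(1).
\]
Theorem~\ref{thm:stab} and~\eqref{eq:PhiQ} yield $\kappa\ge b-2b^3$. Taking $b=1/\sqrt6$ gives $\kappa\ge\sqrt{2/27}$.

\subsection{Upper bound}
Let $\A$ be a flat event of positive measure and let $P:=\mu_n(\cdot\mid\A)$. By~\eqref{eq:wU},
\[
\log(V_n\mu_n(\A))=H(P)+\E_P\log w\le\Phi(P)+2\tau\E_PN+\tO(n).
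\]
The entropy inequality gives $\E_PN\le D(P\|Q)+\log\E_Qe^N\le D(P\|Q)+3\tau n^2$. Also $D(P\|Q)\ge-\log Q(\A)$. Since $2\tau\le1/(2\Lambda)$, Theorem~\ref{thm:stab} gives
\[
V_n\mu_n(\A)\le\exp\big(\kappa n^{3/2}+\tO(n)\big)\,Q(\A)^{1/(2\Lambda)}.
\]
Take $\A$ to be the whole space. With~\eqref{eq:lower} and Lemma~\ref{lem:trunc}, this proves Theorem~\ref{thm:vol}, except for uniqueness. For general flat $\A$, dividing by $V_n$ gives
\begin{equation}\label{eq:transfer}
\mu_n(\A)\le e^{\tO(n)}\,Q(\A)^{1/(2\Lambda)}.
\end{equation}

Put $m:=\lfloor n^{3/4}\rfloor$. By Proposition~\ref{prop:mono}, each increment of $\log\vol(\M_j)$ lies between the average of the preceding $m$ increments and the average of the following $m$. The volume formula and Lemma~\ref{lem:trunc} therefore give
\begin{equation}\label{eq:ratio}
\log(V_{j+1}/V_j)=\tfrac32\kappa\sqrt n+\tO(n^{1/4})\qquad(n-m\le j\le n).
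\end{equation}

\section{The typical distance and the shortest distance}\label{sec:dist}

In this section we study spaces on $r:=n-m+1$ points, while $\eps$, $\ell$ and $q$ are still defined in terms of $n$. Every large integer $r$ arises in this way, and $r/n=1+O(n^{-1/4})$. Put $\eta:=n^{-1/9}$.

\subsection{Duplicating a point}

\begin{lem}\label{lem:clone}
Let $\A\subseteq I^{E_r}$ be flat and let $k\in[r]$. Suppose that, for every choice of the coordinates outside the star of $k$, the corresponding section of $\A$ has $q^{\otimes(r-1)}$-measure at most $\exp(-n^{0.27})$. Then $\mu_r(\A)$ is negligible.
\end{lem}

\begin{proof}
We may assume that $k=r$. Let $\A^*\subseteq I^{E_n}$ be the event that, for each of the $m$ points $j\in\{r,\dots,n\}$, the restriction to $[r-1]\cup\{j\}$ lies in $\A$. Under $Q$, these $m$ events are independent given the restriction to $[r-1]$. So $Q(\A^*)\le\exp(-mn^{0.27})$.

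For $d\in\K_{r-1}$, let $Z_\A(d)$ be the volume of the set of its extensions to $\K_r\cap\A$. By~\eqref{eq:free}, any $m$ such extensions can be combined into a point of $\K_n$, with arbitrary distances in $[1+\tau,2-2\tau]$ between the new points. By Jensen's inequality,
\[
V_n\mu_n(\A^*)\ge(1-3\tau)^{m^2}\int_{\K_{r-1}}Z_\A^m\ge(1-3\tau)^{m^2}\,V_{r-1}\Big(\frac{V_r\mu_r(\A)}{V_{r-1}}\Big)^m.
\]
Now $\tau m^2=\tO(n)$, and $\log(V_n/V_{r-1})=m\log(V_r/V_{r-1})+\tO(n)$ by~\eqref{eq:ratio}. Hence $\mu_r(\A)^m\le e^{\tO(n)}\mu_n(\A^*)$. By~\eqref{eq:transfer},
\[
\log\mu_r(\A)\le\tO(n^{1/4})-n^{0.27}/(2\Lambda).\qedhere
\]
\end{proof}

\subsection{The conditional law of a distance}

\begin{lem}\label{lem:field}
With overwhelming $\mu_r$-probability, for all distinct $i,k$, all $s\ge0$ and all $|t|\le\ell$,
\begin{align}
\tfrac1n\#\{j\ne i:B_{ij}\le s\}&=g(s)+\tO(\eta),\label{eq:emp}\\
\eps\sum_{j\ne i,k}(t+x_{kj}-B_{ij}^k)_+&=\tfrac12u(t)+\tO(\eta).\label{eq:field}
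\end{align}
\end{lem}

\begin{proof}
The first estimate is trivial for $s\ge2\ell$. Both left-hand sides are monotone in $s$ or $t$, and both main terms are $\tO(1)$-Lipschitz. By a union bound over a grid, it suffices to treat fixed $i,k,s,t$.

Let $\varphi_j$, for $j\ne k$, be functions on $I$ of size $\tO(1)$ that vanish on $[-1/\eps,-\ell]$. They may depend, in a flat way, on the coordinates outside the star of $k$. We claim that, with overwhelming probability,
\begin{equation}\label{eq:lin}
\eps\sum_j\varphi_j(x_{kj})=\frac1n\sum_j\int_I\varphi_jf+O(\eta).
\end{equation}
Indeed, under $q^{\otimes(r-1)}$ the summands on the left are independent and of size $\tO(\eps)$, with total variance $\tO(\eps)$. Since $\eta^2/\eps=n^{5/18}$ and $5/18>0.27$, Freedman's inequality shows that Lemma~\ref{lem:clone} applies.

Apply~\eqref{eq:lin} at each point $j$, with the test function $F(s-y)\1\{y>-\ell\}$. By~\eqref{eq:uv} and~\eqref{eq:deg}, with overwhelming probability every $j\ne i$ satisfies
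\begin{equation}\label{eq:env}
\eps\sum_{l\ne i:\ jl\text{ short}}F(s-x_{jl})=v(s)+\tO(\eta),\qquad\#\{l\ne i:jl\text{ short}\}\le6\tau n.
\end{equation}
These conditions do not involve the star of $i$. Fix coordinates satisfying them, and sample that star from $q^{\otimes(r-1)}$. Then $B_{ij}\le s$ has probability
\[
\prod_{l\ne i:\ jl\text{ short}}\big(1-\eps F(s-x_{jl})+\tO(\eps^2)\big)=g(s)+\tO(\eta).
\]
As a function of $x_{il}$, the left-hand side of~\eqref{eq:emp} varies by at most $6\tau$, and it is constant on $\{x_{il}\le-\ell\}$. Its Doob martingale thus has increments $\tO(\eps)$ and total conditional variance $n\cdot3\tau\cdot\tO(\eps^2)=\tO(\eps)$. Apply Freedman's inequality, and then Lemma~\ref{lem:clone} to the event that~\eqref{eq:env} holds and~\eqref{eq:emp} fails. This proves~\eqref{eq:emp}.

Finally, apply~\eqref{eq:lin} with $\varphi_i=0$ and $\varphi_j(y)=(t+y-B_{ij}^k)_+$ for $j\ne i,k$. Up to a negligible error,
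\[
\int_I\varphi_jf=\int_0^\infty\1\{B_{ij}^k\le s\}F(s-t)\,ds.
\]
We have $B_{ij}^k=B_{ij}$ unless $kj$ is short. So~\eqref{eq:emp}, \eqref{eq:deg} and~\eqref{eq:uv} give~\eqref{eq:field}.
\end{proof}

\begin{prop}\label{prop:cond}
For each pair $e$ there is an event of overwhelming $\mu_r$-probability, not depending on $x_e$, on which the conditional density of $x_e$ given the other coordinates is $(1+\tO(\eta))q$, uniformly on $I$. This conditional density never exceeds $2\eps$.
\end{prop}

\begin{proof}
Let $e=ik$, and let $w_t$ be the value of $w$ when $x_e=t$. It is constant for $t\le-\ell$. For $t>-\ell$, the factor of $w$ indexed by $e$ disappears, $B_{ij}=B_{ij}^k+(t+x_{kj}-B_{ij}^k)_+$, and similarly for $B_{kj}$. Hence
\[
\log\frac{w_t}{w_{-\ell}}=O(\tau)-(1+O(\tau))\,\eps\bigg(\sum_{j:\ ij\text{ not short}}(t+x_{kj}-B_{ij}^k)_++\sum_{j:\ kj\text{ not short}}(t+x_{ij}-B_{kj}^i)_+\bigg).
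\]
In particular $w_t\le(1+O(\tau))w_{-\ell}$, which gives the last assertion.

Consider the event that $i$ and $k$ have codegree at most $20\ell^2$ and that~\eqref{eq:field} holds for $(i,k)$ and $(k,i)$ and all $|t|\le\ell$. It does not depend on $x_e$. On this event, dropping the restrictions on $j$ changes the right-hand side by $\tO(\eps)$, since only common neighbours of $i$ and $k$ add nonzero terms. Thus $w_t/w_{-\ell}=(1+\tO(\eta))f(t)$ for all $t\in I$.
\end{proof}

\subsection{The density}

\begin{proof}[Proof of Theorem~\ref{thm:density} and of uniqueness]
Let $\rho^*$ be the density of $d_{12}$ in $\K_r$, and put $p(t):=f((1-t)/\eps)\,g((2-t)/\eps)$. We claim that
\begin{equation}\label{eq:rhostar}
\rho^*(t)=(1+\tO(\eta))\,p(t)\qquad(1-\tau\le t\le2),
\end{equation}
up to a negligible additive error. For $t<1+\tau$ this follows from Proposition~\ref{prop:cond}. For $t=2-\eps s\ge1+\tau$, we have
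\[
\rho^*(t)=\E_{\mu_r}\frac{\1\{12\text{ not short},\ B_{12}\le s\}}{1-\tau-\eps B_{12}}=\mu_r(B_{12}\le s)+O(\tau).
\]
By symmetry and~\eqref{eq:emp}, this equals $g(s)+\tO(\eta)$. The claim follows, as $g\ge1/2$.

By Lemma~\ref{lem:trunc}, $\int|\rho_r-\rho^*|$ is negligible. Integrating~\eqref{eq:rhostar} therefore gives $\sqrt r\,\P(d_{12}<1)\to\int_0^\infty f$.

Now restrict attention to $t\ge1-2\eps\log n$, where $p(t)\ge\exp(-5\log^2n)$. Since $\rho_r\ge(V_r/\vol(\M_r))\rho^*$ pointwise, we have $\rho_r\ge(1-\tO(\eta))p$. Conversely, suppose that $\rho_r(t)=Kp(t)$ with $K>1$. On $[t-1/n,t]$ the function $p$ varies by a factor $1+\tO(\eps)$. So the log-concavity of $\rho_r$ gives $\rho_r\ge\sqrt K(1-\tO(\eta))p$ on $[t-1/(2n),t]$. As $\int|\rho_r-\rho^*|$ is negligible, $K\le1+\tO(\eta)$.

Replacing $1/\eps$ by $\sqrt r$ in the definition of $p$ changes it by a factor $1+\tO(n^{-1/4})$. This proves the theorem. In particular,
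\[
f(x)=\lim_{r\to\infty}\rho_r(1-x/\sqrt r),\qquad g(s)=\lim_{r\to\infty}\rho_r(2-s/\sqrt r).
\]
Since $(f,g)$ was an arbitrary solution of~\eqref{eq:system}, the solution is unique.
\end{proof}

\subsection{The shortest distance}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
By Lemma~\ref{lem:trunc}, we may work with $\mu_r$. The threshold in the theorem corresponds to $x_e=t$, where
\[
t^2=\tfrac32\log r-\tfrac12\log\log r+\theta+o(1).
\]
Put $\pi:=\int_t^\ell q$. By Lemma~\ref{lem:sol}(iii),
\[
\binom r2\pi=(1+o(1))\frac{r^{3/2}}{2}\cdot\frac{e^{-\sigma^2-t^2}}{2t}\longrightarrow\gamma:=\frac{e^{-\sigma^2-\theta}}{2\sqrt6}.
\]
Fix $h$ and distinct pairs $e_1,\dots,e_h$. Applying Proposition~\ref{prop:cond} to one pair at a time shows that $\mu_r(x_{e_1},\dots,x_{e_h}>t)=(1+o(1))\pi^h$, uniformly in the choice of pairs. So the $h$th factorial moment of $\#\{e:x_e>t\}$ tends to $\gamma^h$. This count therefore converges in distribution to a Poisson variable with mean $\gamma$, and the probability that it vanishes tends to $e^{-\gamma}$.
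\end{proof}

\section{Discussion and open questions}

We expect that $\log\vol(\M_n)=\kappa n^{3/2}+\kappa'n+o(n)$ for some constant $\kappa'$, so that the error in Theorem~\ref{thm:vol} is sharp up to the logarithmic factor. We have not proved this. It would seem to require a central limit theorem for the quantities in Lemma~\ref{lem:field}. The identity~\eqref{eq:exact} may be useful here, as it expresses the second differences of $\log\vol(\M_n)$ through the relative variance of $Z$.

We do not know a closed form for $\kappa$ or $\sigma^2$. It would also be interesting to extend Theorem~\ref{thm:density} to distances below $1-\log n/\sqrt n$, and to prove the large deviation principle asked for in~\cite{KMPS}.

\begin{thebibliography}{99}
\bibitem{Aug} F.~Augeri, \emph{A transportation approach to the mean-field approximation}, arXiv:1903.08021.
\bibitem{ADD} D.~Avis, L.~Devroye and A.~Deza, \emph{On the volumes of the elliptope, metric polytope, and cut polytope}, arXiv:2604.16735.
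\bibitem{BW} J.~Balogh and A.~Z.~Wagner, \emph{Further applications of the container method}, in: Recent Trends in Combinatorics, Springer, 2016.
\bibitem{Fr} D.~A.~Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. 3 (1975), 100--118.
\bibitem{JPPS} M.~Jenssen, W.~Perkins, A.~Potukuchi and M.~Simkin, \emph{The replica symmetric solution for hypergraph independent sets in the critical regime}, arXiv:2610.10433.
\bibitem{Kno} H.~Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J. 4 (1957), 39--52.
\bibitem{KMPS} G.~Kozma, T.~Meyerovitch, R.~Peled and W.~Samotij, \emph{What does a typical metric space look like?}, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024), 11--53. Statement numbers refer to arXiv:2104.01689.
\bibitem{KP} M.~Kwan and H.~T.~Pham, \emph{Nonlinear lower-tail large deviations at criticality}, arXiv:2610.10233.
\bibitem{LMY} D.~Lacker, S.~Mukherjee and L.~C.~Yeung, \emph{Mean field approximations via log-concavity}, arXiv:2206.01260.
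\bibitem{Ma} V.~Mascioni, \emph{On the probability that finite spaces with random distances are metric spaces}, Discrete Math. 300 (2005), 129--138.
\bibitem{McC} R.~J.~McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.
\bibitem{MT} D.~Mubayi and C.~Terry, \emph{Discrete metric spaces: structure, enumeration, and 0-1 laws}, J. Symb. Log. 84 (2019), 1293--1325.
\end{thebibliography}

\end{document}
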